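\documentclass[12pt]{article}

\title{Omitting Types in Positive Model Theory with One Kind of Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\tp}{tp}
\renewcommand{\S}{\mathrm{S}}

\usepackage{natbib}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Haykazyan's theorem that, in a countable signature,
meagre sets of types can be omitted in a positively closed model. We show that
the step which tries to omit a type is the only step needed: the structure it
produces is automatically a model and is automatically positively closed. The
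only result we quote is the compactness theorem.
\end{abstract}

\section*{Introduction}

A proof of an omitting types theorem usually pursues two goals at once. It
builds a model of the right kind, and it keeps the unwanted types out of that
model. Each goal comes with its own requirements, which are met in alternate
steps of a Henkin construction or else turned into two comeagre sets. In
positive model theory, where the model has to be positively closed, most of
the work goes into the first goal.

The theorem in this setting is due to \citet[Theorem 4.3]{haykazyan}, whose
results on atomic models and countable categoricity rest on it. His proof
starts with a test for a subset of a model to be a positively closed model.
The test depends on a syntactic description of such models, and on the fact
that a theory shares them with its negative part. He then shows that comeagrely
many types in $\omega$ variables pass the test, pulls the meagre sets back
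along open maps, and applies a Baire theorem for sober spaces. The exposition
of \citet[Section 3.1]{kamsma} also starts with a test that goes through the
negative part. There are more abstract versions as well.
\citet[Proposition 9.1]{vangool-marques} combine the proofs of the Baire
property and of the completeness theorem in polyadic spaces, and
\citet[Theorem 7.1]{chen} treats \'etale structures by Baire category.

We prove the theorem at full strength (Theorem \ref{main}) without pursuing the
first goal at all. We repeat a single step, which tries to stop a tuple from
realising a set of negative formulas, and we do not ask the resulting structure
to satisfy the theory (Lemma \ref{construction}). If the one-element sets
$\{\lnot \phi\}$ are among those we try to omit, then every homomorphism from
this structure to a model is an immersion. This one property gives both the
axioms and positive closure (Proposition \ref{automatic}). So the test, the two
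facts behind it, the space of types in $\omega$ variables and the Baire theorem
all drop out. Compared with a Henkin construction, there are no separate steps
for deciding formulas or for adding witnesses, and no truth lemma.

The ingredients have earlier sources. The step goes back to \citet{henkin} and
\citet{orey}. Its use with finite quantifier-free conditions comes from
Robinson's finite forcing; see \citet{macintyre}, \citet{keisler} and
\citet{hodges}. For full first-order logic, the effect of trying to omit types
that may have a support is recorded by
\citet[Theorem 2.2]{harrisontrainor-tan}. Closest to our argument is an
observation of Kruckman, reported in \citet[Remark 4.5]{haykazyan}, that among
models of the theory positive closure amounts to omitting certain types. That
remark suggests a simpler proof along these lines, but leaves an obstacle: one
must first know that a generic sequence enumerates a model. Our contribution is
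to reverse the order, so that being a model is deduced at the end and the
obstacle does not arise.

\section{Preliminaries}

\subsection{Positive Model Theory}

We only need definitions, for which the general reference is
\citet{benyaacov-poizat}. The signature is countable, and may contain function
and constant symbols. Countable sets may be finite, and tuples may have length
zero.

The set $\Sigma$ of {\em positive} formulas is generated from the atomic
formulas, $\top$ and $\bot$ by $\land$, $\lor$ and $\exists$. Moving the
quantifiers to the front, we can write each of them as
$\exists \bar y\, \chi(\bar x, \bar y)$ with $\chi$ positive and
quantifier-free. The negations of positive formulas form the set $\Pi$.

A {\em homomorphism} $f : M \to N$ is a map preserving atomic formulas, and
hence all positive formulas. It is an {\em immersion} if it preserves
$\Pi$-formulas too. Throughout, $T$ is a consistent {\em h-inductive} theory,
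that is, its axioms have the form
$\forall \bar x (\phi(\bar x) \to \psi(\bar x))$ with $\phi, \psi \in \Sigma$.
A model of $T$ is {\em positively closed} if all its homomorphisms to models of
$T$ are immersions. Structures are taken to be
nonempty.\footnote{If empty structures are admitted, the proofs are unchanged
as long as $T$ has a nonempty model. If all its models are empty, run Lemma
\ref{construction} with no variables $z_i$ and with $\theta_0 = \top$, reading
every existentially quantified subformula as $\bot$.}

By a {\em $\Pi$-type} $p(\bar x)$ we mean any set of $\Pi$-formulas in a finite
tuple $\bar x$ of variables. We do not require it to be consistent.

\begin{definition}
A {\em support} of a $\Pi$-type $p(\bar x)$ is a positive formula
$\psi(\bar x)$, consistent with $T$, that implies every member of $p$ modulo
$T$.
\end{definition}

\subsection{The Space of Types}

The points of $\S_n(T)$ are the types $\tp_{\Sigma \cup \Pi}(\bar a)$ of
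$n$-tuples in models of $T$. We write $[\phi]$ for the set of points containing
the formula $\phi$, and $[p]$ for the set of points containing every member of
$p$. The sets $[\psi]$ with $\psi \in \Sigma$ form a basis of the topology, so
the closed sets are the sets $[p]$ with $p$ a $\Pi$-type. A set is
{\em meagre} if it is covered by countably many closed sets with empty
interior.

\section{Omitting Types}

We begin with the construction. Note that the lemma makes no assumption on the
types, and does not claim that $M$ is a model of $T$.

\begin{lemma}
\label{construction}
Let $P$ be a nonempty countable collection of $\Pi$-types. There is a countable
substructure $M$ of a model $N \models T$ such that, in $M$, every realisation
of a type $p \in P$ satisfies a support of $p$.
\end{lemma}

\begin{proof}
Take new variables $z_0, z_1, \dots$. List as $(p_k, \bar t_k)_{k < \omega}$
all pairs consisting of a type $p(\bar x) \in P$ and a tuple of $|\bar x|$
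terms in these variables. We define positive quantifier-free formulas
$\theta_k$ in the new variables, each consistent with $T$, starting from
$\theta_0 = (z_0 = z_0)$. At step $k$ we ask:
\begin{quote}
is $\theta_k \land \phi(\bar t_k)$ consistent with $T$ for some
$\lnot \phi \in p_k$?
\end{quote}
If so, write such a $\phi$ as $\exists \bar y\, \chi(\bar x, \bar y)$ with
$\chi$ positive and quantifier-free, and put
$\theta_{k+1} = \theta_k \land \chi(\bar t_k, \bar w)$. Here $\bar w$ is a
tuple of distinct $z_i$ occurring in neither $\theta_k$ nor $\bar t_k$, so
consistency is preserved. If not, put $\theta_{k+1} = \theta_k$.

By compactness, some sequence $\bar b = (b_i)_{i < \omega}$ in some
$N \models T$ satisfies every $\theta_k$. Let $M$ be the substructure generated
by $\bar b$, whose elements are the values $t(\bar b)$ of the terms. Being
quantifier-free, the $\theta_k$ hold of $\bar b$ in $M$.

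Suppose $\bar a$ realises $p \in P$ in $M$, and choose $k$ with $p_k = p$ and
$\bar t_k(\bar b) = \bar a$. The answer at step $k$ was no, for otherwise
$\theta_{k+1}$ would give $M \models \phi(\bar a)$ with $\lnot \phi \in p$.
This answer says precisely that the positive formula
$$\psi(\bar x) = \exists \bar z\, (\theta_k \land \bar x = \bar t_k)$$
implies every member of $p$ modulo $T$, where $\bar z$ lists the variables of
$\theta_k$ and $\bar t_k$. Finally $\psi(\bar a)$ holds in $M$, hence in $N$,
so $\psi$ is consistent with $T$.
\end{proof}

Next we see that a suitable choice of $P$ takes care of everything else.

\begin{proposition}
\label{automatic}
If $P$ contains $\{\lnot \phi\}$ for every $\phi \in \Sigma$, then the
structure $M$ of Lemma \ref{construction} is a positively closed model of $T$.
\end{proposition}

\begin{proof}
Let $f : M \to M'$ be a homomorphism with $M' \models T$, and suppose
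$M \models \lnot \phi(\bar a)$ with $\phi \in \Sigma$. Then $\bar a$ satisfies
a support of $\{\lnot \phi\}$. Supports are positive, so $f(\bar a)$ satisfies
it too, whence $M' \models \lnot \phi(f(\bar a))$. Thus every such $f$ is an
immersion.

It remains to see that $M \models T$. By what we have just shown, the inclusion
$M \subseteq N$ is an immersion. So for an axiom
$\forall \bar x (\phi \to \psi)$ of $T$ and $\bar a \in M$ we have
$$M \models \phi(\bar a) \;\Rightarrow\; N \models \phi(\bar a)
\;\Rightarrow\; N \models \psi(\bar a) \;\Rightarrow\;
M \models \psi(\bar a). \eqno\qed$$
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{theorem}[\citealp{haykazyan}]
\label{main}
Given meagre sets $A_n \subseteq \S_n(T)$ for $n < \omega$, the theory $T$ has
a countable positively closed model realising no type in $\bigcup_n A_n$.
\end{theorem}

\begin{proof}
Cover each $A_n$ by closed sets $[p_{n,i}]$, $i < \omega$, with empty interior.
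No $p_{n,i}$ has a support $\psi$, since $[\psi]$ would be a nonempty open
subset of $[p_{n,i}]$. Let $P$ consist of the $p_{n,i}$ and the sets
$\{\lnot \phi\}$ for $\phi \in \Sigma$. The structure $M$ of Lemma
\ref{construction} then realises no $p_{n,i}$, and so no type in any $A_n$. It
is a positively closed model by Proposition \ref{automatic}.
\end{proof}

The same argument, applied directly to countably many $\Pi$-types without
support, gives the syntactic form of the theorem
\citep[Corollary 4.4]{haykazyan}.

\begin{remark}
Avoiding the Baire theorem also avoids a delicate point. The original proof
quotes it for compact sober spaces \citep[Fact 1.9]{haykazyan}, and in that
generality it is false. Indeed, add to $\mathbb Q$ a point whose only
neighbourhood is the whole space. The result is compact and sober, but the
dense open sets $\mathbb Q \setminus \{r\}$ have empty intersection. The
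theorem does hold for locally compact sober spaces \citep{hofmann}. Spaces of
types have a basis of compact open sets, so the original proof is easily
repaired.
\end{remark}

\section{Atomic Models}

Lemma \ref{construction} also applies to types that have a support, and this
shortens one of the applications. A positively closed model is {\em atomic} if
$\tp_\Pi(\bar a)$ has a support for each of its tuples $\bar a$. The following
is \citet[Theorem 5.9]{haykazyan}, proved there by a second use of the Baire
theorem. Recall that irreducible components are closed and cover the space, and
that none of them meets two disjoint open sets.

\begin{corollary}
Suppose that no $\S_n(T)$ has uncountably many irreducible components. Then
some countable positively closed model of $T$ is atomic.
\end{corollary}

\begin{proof}
Let $P$ consist of one $\Pi$-type defining each component and of the sets
$\{\lnot \phi\}$ for $\phi \in \Sigma$. Let $M$ be the resulting positively
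closed model, and let $\bar a \in M$. The type of $\bar a$ lies in a component
$[p]$ with $p \in P$, so $p$ has a support $\psi$. Given
$\lnot \phi \in \tp_\Pi(\bar a)$, take a support $\chi$ of $\{\lnot \phi\}$
satisfied by $\bar a$. The open sets $[\chi]$ and $[\phi]$ are disjoint and
$[p]$ meets the first, so it misses the second. Hence
$[\psi] \subseteq [p] \subseteq [\lnot \phi]$, which shows that $\psi$ is a
support of $\tp_\Pi(\bar a)$.
\end{proof}

\end{document}
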